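\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Critical exponents of the Szeg\H{o} projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak{s}_n(q)$ be the supremum of the exponents $p$ for which the Szeg\H{o} projection of the unit ball in $\mathbb{C}^n$ is a contraction from $L^q$ to $H^p$. We prove that
\[\mathfrak{s}_n(q)=2+\cfrac{2}{\kappa+\cfrac{2}{q-2}}\]
whenever such exponents exist, where $\kappa=\kappa(n,q)$ lies between two absolute positive multiples of $\sqrt{n}$. The least $q$ for which they exist falls short of $2$ by an amount of exact order $1/\sqrt n$. The lower bound comes from a general theorem that turns a spectral gap into contractive inequalities for all $q$. The same theorem yields contractive inequalities for Bergman projections on compact K\"ahler manifolds, with optimal dependence on the dimension.
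\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is contractivity of the orthogonal projection onto the Hardy space of the unit ball. On the unit circle $\mathbb{T}$ this is the Riesz projection $P_+$, and the problem has recently been solved. Marzo and Seip \cite{MS} found that $P_+$ is a contraction from $L^\infty$ to $H^p$ exactly when $p\leq4$. Brevig, Ortega-Cerd\`a, Seip, and Zhao \cite{BOSZ} conjectured that the corresponding range for $L^q$ is $p\leq 4(1-1/q)$. The case $q=1$ was settled by Brevig, Llinares, and Seip \cite{BLS}, and the remaining cases by Fu and Li \cite{FL}. Casta\~no-Mar\'in \cite{CM} has identified the extremal functions.

The question behind \cite{MS} and \cite{BLS} is how much contractivity survives in high dimensions. For real $\kappa>0$, set
\[\mathfrak{a}_\kappa(q)\coloneqq 2+\cfrac{2}{\kappa+\cfrac{2}{q-2}}\qquad\text{for}\quad \frac{2\kappa}{\kappa+1}\leq q\leq\infty,\]
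where $\mathfrak{a}_\kappa(2)=2$, and set $\mathfrak{a}_\kappa(q)\coloneqq-1$ for smaller $q$. This is a decreasing function of $\kappa$. We have $\mathfrak{a}_1(q)=4/q^\ast$ and, for $q\geq4/3$, $\mathfrak{a}_2(q)=4-q^\ast$, where $q^\ast$ is the conjugate exponent. It was conjectured in \cite{BLS} that the critical exponent of the Riesz projection on $\mathbb{T}^d$ is $\mathfrak{a}_d(q)$, and this holds for $d=1,2$ by \cite{BLS} and \cite{FL}. Konyagin, Queff\'elec, Saksman, and Seip \cite{KQSS} proved that the critical exponent tends to $2$ as $d\to\infty$ when $q\geq2$.

The contractive inequalities on $\mathbb{T}^d$ in \cite{BLS,MS} are obtained one variable at a time. This is not possible on the ball, which has no product structure. We will nevertheless find its critical exponents for every $q$ and in every dimension, up to an absolute factor in the parameter $\kappa$.

Let $\sigma$ be the normalized surface measure on the unit sphere $\mathbb{S}_n$ of $\mathbb{C}^n$. We regard the Hardy space $H^p$ of the ball as a subspace of $L^p\coloneqq L^p(\sigma)$, and we write $\|f\|_0\coloneqq\exp\int\log|f|\,d\sigma$. The \emph{Szeg\H{o} projection} $S$ is the orthogonal projection from $L^2$ to $H^2$. It is given by the Cauchy integral
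\[S\psi(z)=\int_{\mathbb{S}_n}\frac{\psi(w)}{(1-\langle z,w\rangle)^n}\,d\sigma(w),\]
which is bounded on $L^q$ for $1<q<\infty$ by a theorem of Kor\'anyi and V\'agi \cite{KV} and maps $L^1$ to $H^p$ for $p<1$ (see \cite[Chapter~6]{Rudin}). Following \cite{BLS}, we define its \emph{critical exponent} for $1\leq q\leq\infty$ by
\[\mathfrak{s}_n(q)\coloneqq\sup\left\{p\geq0\,:\,\|S\psi\|_p\leq\|\psi\|_q\ \text{ for all }\psi\text{ in }L^q\right\},\]
with the value $-1$ if there is no such $p$. Thus $\mathfrak{s}_1=\mathfrak{a}_1$. Here is the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $0<c<C$ such that
\[\mathfrak{a}_{C\sqrt n}(q)\leq\mathfrak{s}_n(q)\leq\mathfrak{a}_{c\sqrt n}(q)\]
for every $n\geq1$ and every $1\leq q\leq\infty$.
\end{theorem}

We single out three consequences. Let $\mathfrak{q}(n)\coloneqq\inf\{q:\mathfrak{s}_n(q)\geq0\}$ be the \emph{minimal admissible exponent} of the ball, and let $\asymp$ denote equality up to absolute positive factors.

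\begin{corollary}\label{cor:main}
We have
\[\mathfrak{s}_n(\infty)-2\asymp\frac{1}{\sqrt n}\qquad\text{and}\qquad 2-\mathfrak{q}(n)\asymp\frac{1}{\sqrt n}.\]
If $\sqrt n\,|q-2|$ is sufficiently small, then $q-\mathfrak{s}_n(q)\asymp\sqrt n\,(q-2)^2$.
\end{corollary}

By the Hahn--Banach theorem, the first estimate gives the range of $p$ for which the dual of $H^1$ is contractively contained in $H^p$. The last estimate says that the graph of $\mathfrak{s}_n$ is tangent to the diagonal at $q=2$, which does not follow from Riesz--Thorin interpolation.

The closest earlier result that we know of is Liu's lower bound \cite{Liu}
\[\frac{\Gamma(n/p)\,\Gamma(n/p^\ast)}{\Gamma(n/2)^2}\]
for the $L^p$ norm of the Szeg\H{o} projection in the Siegel model of the ball. It becomes large when $\sqrt n\,|p-2|$ does, so it points to the same scale, but it yields neither inequality in Theorem~\ref{thm:main}.

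The theorem of Fu and Li already fails to extend to the ball in $\mathbb{C}^2$. This can be seen with the help of inner functions.

\begin{theorem}\label{thm:inner}
If $n\geq2$ and $1\leq q\leq\infty$, then $\mathfrak{s}_n(q)\leq\max(4-q^\ast,0)$.
\end{theorem}

The lower bound in Theorem~\ref{thm:main} is an instance of the following general principle.

\begin{theorem}\label{thm:gap}
Let $P$ be an orthogonal projection on $L^2$ of a probability space, and set $Q\coloneqq1-P$. Let $0<\gamma\leq1$ and $K\geq1$. Suppose that there is a bounded self-adjoint operator $A$ on $L^2$ such that
\begin{enumerate}
\item[(a)] $AP=P$ and $0\leq AQ\leq(1-\gamma)Q$;
\item[(b)] $\|A\psi\|_4\leq K\|\psi\|_4$ for every $\psi$ in $L^4$;
\item[(c)] $\|\psi-A\psi\|_4^2\leq K\|\psi\|_\infty\|Q\psi\|_2$ for every $\psi$ in $L^\infty$.
\end{enumerate}
Set $\kappa\coloneqq C\log(12K)/\sqrt\gamma$, where $C$ is a suitable absolute constant. Then
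\[\|P\psi\|_{\mathfrak{a}_\kappa(q)}\leq\|\psi\|_q\]
for $\frac{2\kappa}{\kappa+1}\leq q\leq\infty$ and every $\psi$ in $L^2\cap L^q$.
\end{theorem}

On the ball, $A$ will be the average of the Szeg\H{o} projections along all slices of complex dimension two. We will compute its spectrum and find that the gap $\gamma$ is exactly $1/(n-1)$.

No symmetry is needed in Theorem~\ref{thm:gap}, as our last result illustrates. Let $L$ be a Hermitian holomorphic line bundle on a compact complex manifold of dimension $n$, and assume that the curvature form $\omega=i\Theta(L)$ is positive. We take $L^q$ norms of sections with respect to the normalized volume form of $\omega$. The \emph{Bergman projection} $P_L$ is the orthogonal projection onto the holomorphic sections.

\begin{theorem}\label{thm:kahler}
There is an absolute constant $C$ with the following property. If $\operatorname{Ric}(\omega)\geq-\omega/2$ and $\kappa=C\sqrt n$, then $P_L$ is a contraction from $L^q$ to $L^{\mathfrak{a}_\kappa(q)}$ for $\frac{2\kappa}{\kappa+1}\leq q\leq\infty$. The order of growth $\sqrt n$ is best possible.
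\end{theorem}

The curvature hypothesis holds for all sufficiently high powers of any positive line bundle, and the exponents depend on nothing but the dimension.

\subsection*{Organization}
Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}. In Section~\ref{sec:slices}, we verify its hypotheses and obtain the contractive inequalities in Theorem~\ref{thm:main} and Theorem~\ref{thm:kahler}. Section~\ref{sec:upper} is devoted to the examples that give Theorem~\ref{thm:inner}, the upper bound in Theorem~\ref{thm:main}, and the last assertion of Theorem~\ref{thm:kahler}. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line.

\section{From spectral gaps to contractive inequalities}\label{sec:gap}
We assume the hypotheses of Theorem~\ref{thm:gap} throughout this section. Replacing $\gamma$ by $\gamma/2$, we may also assume that $\gamma\leq1/2$. We set
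\[N\coloneqq\lceil2/\sqrt\gamma\,\rceil,\qquad H\coloneqq(12K)^N,\qquad\varepsilon\coloneqq\frac{1}{2\log H},\qquad r\coloneqq2+\varepsilon.\]
Then $\varepsilon\leq1/4$ and $H^{2\varepsilon}=e$, and our goal is to prove the theorem with $\kappa=O(1/\varepsilon)$.

The square root of $\gamma$ comes from Chebyshev polynomials. They are used in the same way to approximate Boolean functions in \cite{NS} and ground state projections in \cite{AKLV}.

\begin{lemma}\label{lem:cheb}
The estimates
\[\|Q\psi\|_r\leq C\|\psi\|_r\qquad\text{and}\qquad\|Q\psi\|_r^r\leq C\|\psi\|_\infty^\varepsilon\|Q\psi\|_2^2\]
hold for $\psi$ in $L^r$ and in $L^\infty$, respectively.
\end{lemma}

\begin{proof}
Let $T_N$ be the Chebyshev polynomial of degree $N$, and set
\[R(t)\coloneqq\frac{T_N(t/(1-\gamma))}{T_N(1/(1-\gamma))}=\sum_{j=0}^Nb_jt^j.\]
The denominator is at least $T_N(1+\gamma)\geq1+N^2\gamma\geq5$. Hence $|R|\leq1/5$ on $[0,1-\gamma]$, while $R(1)=1$. By the recursion for $T_N$, the moduli of its coefficients sum to at most $3^N$, so $\sum|b_j|\leq6^N$.

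Set $B\coloneqq R(A)$ and $B_k\coloneqq B^k(1-B)$. It follows from (a) that $Q=\sum_{k\geq0}B_k$ and
\[\|B_k\psi\|_2\leq2\cdot5^{-k}\|Q\psi\|_2.\]
Since $1-B=\sum_{j\geq1}b_j(1+A+\cdots+A^{j-1})(1-A)$ and $N(6K)^N\leq H$, it follows from (b) that
\[\|B_k\psi\|_4\leq H^{k+1}\|\psi-A\psi\|_4.\]
We now use that $5^{-(2-\varepsilon)}H^{2\varepsilon}\leq1/4$ and $(2K)^{2\varepsilon}\leq e$. The Riesz--Thorin theorem gives
\[\|B_k\|_{L^r\to L^r}^r\leq\|B_k\|_{L^2\to L^2}^{2-\varepsilon}\|B_k\|_{L^4\to L^4}^{2\varepsilon}\leq C4^{-k},\]
while H\"older's inequality and (c) give
\[\|B_k\psi\|_r^r\leq\|B_k\psi\|_2^{2-\varepsilon}\|B_k\psi\|_4^{2\varepsilon}\leq C4^{-k}\|\psi\|_\infty^\varepsilon\|Q\psi\|_2^2.\]
It remains to take $r$th roots and sum over $k$.
\end{proof}

To get rid of the constants in Lemma~\ref{lem:cheb}, we compare every norm with the $L^2$ norm. For $p\geq2$ and $t\geq0$, let
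\[D_p(t)\coloneqq\frac2p(t^p-1)-(t^2-1)=2\int_1^ts(s^{p-2}-1)\,ds\geq0.\]

\begin{lemma}\label{lem:calc}
Let $t\geq0$, $t+y\geq0$, and $0<\eta\leq1$, and set $w\coloneqq\max(1,t)^\varepsilon$. Then
\begin{align}
t^r&\leq4D_r(t)\qquad\text{if }t\geq e^{1/\varepsilon},\label{eq:D1}\\
D_{r-\eta\varepsilon}(t)&\leq(1-\eta/3)D_r(t),\label{eq:D2}\\
D_r(t+y)&\leq(1+\eta)D_r(t)+4\eta^{-1}wy^2+2|y|^r.\label{eq:D3}
\end{align}
\end{lemma}

\begin{proof}
We have $D_r(t)\geq t^r(2/r-t^{-\varepsilon})$, which gives \eqref{eq:D1}.

For $t\geq1$, \eqref{eq:D2} follows from $s^{(1-\eta)\varepsilon}-1\leq(1-\eta)(s^\varepsilon-1)$. For $t<1$, we write
\[D_r(t)-D_{r-\eta\varepsilon}(t)=2\int_t^1s^{r-\eta\varepsilon-1}(1-s^{\eta\varepsilon})\,ds\geq2\eta\int_t^1s^2(1-s^\varepsilon)\,ds.\]
The right-hand side is $\eta D_r(t)$ times the mean of $s$ with respect to the measure $s(1-s^\varepsilon)\,ds$ on $[t,1]$. This mean is smallest for $t=0$, where it equals $\frac{2(2+\varepsilon)}{3(3+\varepsilon)}\geq\frac13$.

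Finally, $D_r''(s)\leq4s^\varepsilon$, so $D_r'(t)^2=2\int_1^tD_r'D_r''\leq8wD_r(t)$. By Taylor's formula,
\[D_r(t+y)\leq D_r(t)+\sqrt{8wD_r(t)}\,|y|+2(w+|y|^\varepsilon)y^2.\]
The middle term is at most $\eta D_r(t)+2\eta^{-1}wy^2$, and \eqref{eq:D3} follows.
\end{proof}

The next result is a contractive inequality for small perturbations of the identity.

\begin{lemma}\label{lem:perturb}
There is an absolute constant $C_1\geq4$ with the following property. If $0<\theta\leq1/(12C_1)$ and $\re\zeta=1$, then
\[P_\zeta\coloneqq P+\frac{\zeta-\theta}{\zeta+\theta}\,Q\]
is a contraction from $L^r$ to $L^{r_\theta}$, where $r_\theta\coloneqq2+(1-6C_1\theta)\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $\|\psi\|_r=1$, and set
\[g\coloneqq Q\psi\qquad\text{and}\qquad\Delta\coloneqq\int D_r(|\psi|)=1-\|\psi\|_2^2.\]
Write $\psi=\psi_1+\psi_2$, where $\psi_2$ is the restriction of $\psi$ to the set where $|\psi|>e^{1/\varepsilon}$. By \eqref{eq:D1}, we have $\|\psi_2\|_2^2\leq\|\psi_2\|_r^r\leq4\Delta$, and so $\|Q\psi_1\|_2^2\leq2\|g\|_2^2+8\Delta$. We apply the second estimate of Lemma~\ref{lem:cheb} to $\psi_1$ and the first to $\psi_2$, and find that $\|g\|_r^r\leq C(\|g\|_2^2+\Delta)$. Moreover,
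\[\max(1,|\psi|)^\varepsilon|g|^2\leq e|g|^2+|\psi_2|^r+|g|^r.\]
In view of these two estimates and \eqref{eq:D3}, there is an absolute constant $C_1\geq4$ such that
\begin{equation}\label{eq:perturb}
\int D_r(|\psi-\tau g|)\leq(1+\eta)\Delta+\frac{C_1|\tau|^2}{\eta}\left(\|g\|_2^2+\Delta\right)
\end{equation}
whenever $|\tau|\leq1$ and $0<\eta\leq1$.

We have $f\coloneqq P_\zeta\psi=\psi-\tau g$ for $\tau=2\theta/(\zeta+\theta)$. Since $\re\zeta=1$,
\[|\tau|\leq2\theta\qquad\text{and}\qquad1-|1-\tau|^2=|\tau|^2/\theta.\]
Choose $\eta=C_1\theta$ in \eqref{eq:perturb}, so that $C_1|\tau|^2/\eta=|\tau|^2/\theta\leq\eta$. By \eqref{eq:D2}, we have $D_{r_\theta}\leq(1-2\eta)D_r$, and therefore
\[\int D_{r_\theta}(|f|)\leq\Delta+\frac{|\tau|^2}{\theta}\|g\|_2^2=1-\|f\|_2^2,\]
where the equality holds by orthogonality. By the definition of $D_{r_\theta}$, this says that $\|f\|_{r_\theta}\leq1$.
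\end{proof}

We will now interpolate with an analytic family that depends on the target exponent. This is what allows us to improve on the Riesz--Thorin bound near $q=2$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $q\neq2$, the relation $p=\mathfrak{a}_\kappa(q)\geq0$ can be written as
\begin{equation}\label{eq:kappa}
\frac{1}{p-2}-\frac{1}{q-2}=\frac\kappa2.
\end{equation}
Fix $0<\theta\leq\theta_0\coloneqq1/(12C_1)$. The family $P_\zeta$ is bounded and analytic for $0\leq\re\zeta\leq1$. It is unitary on $L^2$ when $\re\zeta=0$, and it equals $P$ at $\zeta=\theta$. By Lemma~\ref{lem:perturb} and Stein's interpolation theorem \cite{Stein56}, $P$ is a contraction from $L^q$ to $L^p$, where
\[\frac12-\frac1q=\theta\left(\frac12-\frac1r\right)\qquad\text{and}\qquad\frac12-\frac1p=\theta\left(\frac12-\frac1{r_\theta}\right).\]
Since $(1/2-1/s)^{-1}=2+4/(s-2)$, we obtain
\[\frac1{p-2}-\frac1{q-2}=\frac1\theta\left(\frac1{r_\theta-2}-\frac1{r-2}\right)=\frac{6C_1}{(1-6C_1\theta)\varepsilon}\leq\frac{12C_1}{\varepsilon}.\]
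As $\theta$ varies, $q$ runs through an interval $(2,q_0]$ with $1/(q_0-2)\leq18C_1/\varepsilon$. The exponent $p_0$ obtained for $q_0$ satisfies $1/(p_0-2)\leq30C_1/\varepsilon$, and by H\"older's inequality it is admissible for every $q\geq q_0$. This proves the asserted inequality for $2\leq q\leq\infty$ with $\kappa_0\coloneqq60C_1/\varepsilon$.

Since $1/(s^\ast-2)=-1-1/(s-2)$, the left-hand side of \eqref{eq:kappa} is unchanged when $(q,p)$ is replaced by $(p^\ast,q^\ast)$. By duality, the inequality therefore holds with the same $\kappa_0$ for $\frac{2\kappa_0+2}{\kappa_0+2}\leq q\leq2$. It follows that the theorem holds for every $\kappa\geq\kappa_0+1$.
\end{proof}

\section{Slices of the sphere and the lower bound}\label{sec:slices}
We begin with a consequence of the classical theory in low dimensions.

\begin{lemma}\label{lem:bmo}
There is a constant $K\geq1$ such that if $n\leq2$, then
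\[\|S\psi\|_4\leq K\|\psi\|_4\qquad\text{and}\qquad\|\psi-S\psi\|_4^2\leq K\|\psi\|_\infty\|\psi-S\psi\|_2.\]
\end{lemma}

\begin{proof}
The first estimate is in \cite{KV}. For the second, assume that $\|\psi\|_\infty=1$ and set $g\coloneqq\psi-S\psi$. We use that $S$ is bounded from $L^\infty$ to the space BMO defined by the nonisotropic balls of the sphere \cite{CRW}, so that $\|g\|_{\mathrm{BMO}}\leq C$.

Since $\|g\|_1\leq\|g\|_2\leq1$, almost every point where $|g|>2$ is the center of a ball on which $|g|$ has mean $2$. By the Vitali covering lemma, there are disjoint balls $V_i$ of this kind whose dilates $V_i^\ast$ by a fixed factor cover all these points. The mean of $g$ over $V_i^\ast$ is bounded by an absolute constant, so the John--Nirenberg inequality gives
\[\int_{V_i^\ast}|g|^4\,d\sigma\leq C\sigma(V_i)\leq C\int_{V_i}|g|^2\,d\sigma.\]
We sum over $i$ and use that $|g|^4\leq4|g|^2$ almost everywhere else.
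\end{proof}

Suppose now that $n\geq3$. We write the points of $\mathbb{S}_n$ as
\[z=\big(\sqrt{1-|w|^2}\,\xi,\,w\big),\]
where $\xi$ is in $\mathbb{S}_2$ and $w$ is in the unit ball of $\mathbb{C}^{n-2}$. Then $\sigma$ is the product of the normalized surface measure in $\xi$ and a probability measure in $w$. Let $S'$ be the Szeg\H{o} projection of $\mathbb{S}_2$ acting in the variable $\xi$. It is an orthogonal projection on $L^2$ whose range contains $H^2$. We let the unitary group $\mathrm{U}(n)$ act on functions by composition and set
\[A\coloneqq\int_{\mathrm{U}(n)}U^{-1}S'U\,dU.\]
This construction is modeled on Kac's walk, in which one averages conditional expectations along two-dimensional planes (see \cite{CCL}).

Let $\mathcal{P}_n(j,k)$ be the space of polynomials on $\mathbb{C}^n$ that are homogeneous of degree $j$ in $z$ and of degree $k$ in $\overline z$, and let $\mathcal{H}_n(j,k)$ be the subspace of harmonic polynomials. We recall from \cite[Chapter~12]{Rudin} that for $n\geq2$ the spaces $\mathcal{H}_n(j,k)$ are irreducible and pairwise inequivalent representations of $\mathrm{U}(n)$. Their orthogonal sum is $L^2$, and the spaces with $k=0$ make up $H^2$. Moreover,
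\begin{equation}\label{eq:PH}
\mathcal{P}_n(j,k)\cong\mathcal{H}_n(j,k)\oplus\mathcal{P}_n(j-1,k-1),
\end{equation}
from which one gets
\begin{equation}\label{eq:dim}
\dim\mathcal{H}_n(j,k)=\frac{j+k+n-1}{n-1}\binom{j+n-2}{n-2}\binom{k+n-2}{n-2}.
\end{equation}

\begin{lemma}\label{lem:spectrum}
The operator $A$ acts on $\mathcal{H}_n(j,k)$ as multiplication by
\[\frac{j+n-1}{j+k+n-1}\cdot\frac{n-2}{k+n-2}.\]
In particular, $A=1$ on $H^2$ and $0\leq A\leq1-\frac1{n-1}$ on its orthogonal complement.
\end{lemma}

\begin{proof}
Since $A$ commutes with $\mathrm{U}(n)$, it acts on $\mathcal{H}_n(j,k)$ as a scalar. Let $\mathrm{U}(2)$ act on the first two coordinates. Then $S'$ is the projection onto the sum of the isotypic components of the types $\mathcal{H}_2(a,0)$, $a\geq0$. It therefore preserves $\mathcal{H}_n(j,k)$. Taking traces, we see that the scalar is the rank of $S'$ on $\mathcal{H}_n(j,k)$ divided by the dimension of this space.

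Separating the first two variables from the others, we get
\[\mathcal{P}_n(j,k)\cong\bigoplus_{a\leq j,\ b\leq k}\mathcal{P}_2(a,b)\otimes\mathcal{P}_{n-2}(j-a,k-b),\]
where $\mathrm{U}(2)$ acts trivially on the second factor. We subtract the same formula for $\mathcal{P}_n(j-1,k-1)$ and use \eqref{eq:PH} in dimensions $n$ and $2$. The result is
\[\mathcal{H}_n(j,k)\cong\bigoplus_{a\leq j,\ b\leq k}\mathcal{H}_2(a,b)\otimes\mathcal{P}_{n-2}(j-a,k-b).\]
The rank of $S'$ is the total dimension of the terms with $b=0$, which is
\[\sum_{a=0}^j(a+1)\binom{j-a+n-3}{n-3}\binom{k+n-3}{n-3}=\binom{j+n-1}{n-1}\binom{k+n-3}{n-3}.\]
It remains to divide by \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:gap} with $P=S$ and with $K$ from Lemma~\ref{lem:bmo}. If $n\leq2$, we take $A=S$ and $\gamma=1$. If $n\geq3$, then (a) holds with $\gamma=1/(n-1)$ by Lemma~\ref{lem:spectrum}. Using Lemma~\ref{lem:bmo} for each $w$ and integrating, we find that $\|S'\psi\|_4\leq K\|\psi\|_4$ and
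\[\|\psi-S'\psi\|_4^2\leq K\|\psi\|_\infty\|\psi-S'\psi\|_2\leq K\|\psi\|_\infty\|\psi-S\psi\|_2.\]
The same estimates hold for $U^{-1}S'U$, so (b) and (c) follow from Minkowski's inequality. For $q<2$, the resulting inequality extends from $L^2$ to $L^q$ by density.
\end{proof}

\begin{proof}[Proof of the contractive inequality in Theorem~\ref{thm:kahler}]
A measurable unit frame identifies sections of $L$ with functions, so Theorem~\ref{thm:gap} is applicable. Let $\nabla$ be the Chern connection and let $\Box\coloneqq\overline\partial{}^\ast\overline\partial$ act on sections. We need three standard facts.

First, $\nabla^\ast\nabla=2\Box+n$ by the Bochner--Kodaira--Nakano identity \cite[Chapter~VII]{Demailly}. Second, since $\omega+\operatorname{Ric}(\omega)\geq\omega/2$, H\"ormander's estimate \cite[Chapter~VIII]{Demailly} says that $\Box\geq1/2$ on the orthogonal complement of the holomorphic sections. Third, the semigroup $e^{-t\nabla^\ast\nabla}$ is dominated pointwise by the scalar heat semigroup \cite{HSU}, so it is contractive on $L^s$ for $1\leq s\leq\infty$.

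Set $A\coloneqq e^{-\Box/n}$. By the second fact, (a) holds with $\gamma=1-e^{-1/(2n)}\geq1/(3n)$. By the other two, $A$ has norm at most $\sqrt e$ on $L^4$ and on $L^\infty$. This gives (b), and also (c), because
\[\|\psi-A\psi\|_4^2\leq\|\psi-A\psi\|_\infty\|\psi-A\psi\|_2\leq(1+\sqrt e)\|\psi\|_\infty\|\psi-P_L\psi\|_2.\qedhere\]
\end{proof}

\section{Examples and the upper bound}\label{sec:upper}
Our first example works in every dimension $n\geq2$. It relies on two known results. By Aleksandrov's theorem \cite{Aleksandrov}, there is an inner function $I$ on the ball with $I(0)=0$. By Coburn's theorem \cite{Coburn}, the operator $f\mapsto(1-S)(bf)$ is compact from $H^2$ to $L^2$ when $b$ is continuous on the sphere.

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Suppose that $p>0$ and that $S$ is a contraction from $L^q$ to $L^p$. The function $h(z)\coloneqq\re(z_1\overline{z_2})$ is real and satisfies $Sh=0$. Fix $0<\rho<1$ and $0<\eta<1-\rho$, set $\varphi\coloneqq\rho+\eta h$, and consider the unimodular functions
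\[\Psi_\ell\coloneqq\frac{\varphi+I^\ell}{1+\varphi I^\ell}=\varphi+(1-\varphi^2)\sum_{k=1}^\infty(-\varphi)^{k-1}I^{k\ell}.\]
The powers of $I$ are orthonormal and hence tend weakly to $0$. By compactness, $(1-S)\Psi_\ell\to(1-S)\varphi=\eta h$ in $L^2$ as $\ell\to\infty$. For every real $s$, we thus have
\begin{equation}\label{eq:SPsi}
S(\Psi_\ell-s\eta h)-(\Psi_\ell-\eta h)\to0\qquad\text{in }L^2.
\end{equation}

The weak convergence also shows that the distribution of $(z,I^\ell(z))$ converges to the product measure on $\mathbb{S}_n\times\mathbb{T}$. The limit
\[N_p(s)\coloneqq\lim_{\ell\to\infty}\|\Psi_\ell-s\eta h\|_p\]
can therefore be computed by replacing $\Psi_\ell$ with $w=(\varphi+\zeta)/(1+\varphi\zeta)$ and integrating over $\zeta$ in $\mathbb{T}$ as well. The mean of $w^k$ with respect to $\zeta$ is $\varphi^k$ for $k\geq0$, and for small real $t$,
\[|w-t|^p=1-pt\re w+\frac{p}{4}\big(p+(p-2)\re w^2\big)t^2+O(|t|^3).\]
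Since $h$ has mean $0$, we conclude that
\[N_p(s)=1+\left(\frac{p+(p-2)\rho^2}{4}s^2-s\right)\|h\|_2^2\,\eta^2+O(\eta^3)\]
as $\eta\to0^+$. The functions $\Psi_\ell-\eta h$ are uniformly bounded, so \eqref{eq:SPsi} and our assumption imply that $N_p(1)\leq N_q(s)$. If $q<\infty$, we let first $\eta\to0^+$ and then $\rho\to1^-$ to get
\[\frac{p-3}{2}\leq\frac{q-1}{2}s^2-s.\]
For $q=1$ this fails when $s$ is large. For $1<q<\infty$, the choice $s=1/(q-1)$ yields $p\leq4-q^\ast$. For $q=\infty$, we use that $N_\infty(0)=1$ and obtain $p\leq3$.
\end{proof}

The examples in high dimensions are built from the monomial
\[u(z)\coloneqq(\sqrt2z_1)^n.\]
We assume from now on that $n$ is larger than a suitable absolute constant. Set
\[m\coloneqq\|u\|_2^2=2^n\Big/\binom{2n-1}{n}\leq1,\qquad d\mu\coloneqq\frac{|u|^2}{m}\,d\sigma,\qquad X\coloneqq\frac{\log|u|}{\sqrt n}.\]
With respect to $\sigma$, the variable $t=|z_1|^2$ has density $(n-1)(1-t)^{n-2}$. With respect to the probability measure $\mu$, it therefore has the beta distribution with parameters $n+1$ and $n-1$. It follows that $\int(t-1/2)^2\,d\mu\leq1/n$ and that the distribution of $\sqrt n\,(t-1/2)$ converges to a centered Gaussian of variance $1/8$. The distribution of $X=\frac12\sqrt n\log(2t)$ has the same limit. Consequently,
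\begin{equation}\label{eq:logplus}
\int\log^+|u|\,d\mu\leq n\int|t-1/2|\,d\mu\leq\sqrt n,
\end{equation}
and each of the sets
\[E_0\coloneqq\{X\leq0\},\qquad E_1\coloneqq\{1\leq X\leq2\},\qquad E_2\coloneqq\{3\leq X\leq4\}\]
has $\mu$-measure at least $c$. Define
\[u_j\coloneqq\frac{\mathbf{1}_{E_j}}{\mu(E_j)}\,u.\]
Since $X$ depends only on $|z_1|$, the function $u_j$ is orthogonal to every holomorphic monomial other than $z_1^n$. As $\langle u_j,u\rangle=m$, this means that $Su_j=u$.

We first locate the minimal admissible exponent. The use of random rotations goes back to Stein \cite{Stein61}. We also need Ullrich's form of Khintchine's inequality \cite{Ullrich}: if $\zeta_1,\zeta_2,\ldots$ are independent and uniformly distributed on $\mathbb{T}$, then
\begin{equation}\label{eq:ullrich}
\mathbb{E}\log\Big|\sum_kb_k\zeta_k\Big|\geq\frac12\log\sum_k|b_k|^2-C.
\end{equation}

\begin{lemma}\label{lem:far}
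There is an absolute constant $C_0$ such that the following holds for all large $n$. If $1\leq q<2$ and $\|S\psi\|_0\leq\|\psi\|_q$ for every bounded $\psi$ that satisfies $\psi(e^{i\theta}z)=e^{in\theta}\psi(z)$, then $2-q\leq C_0/\sqrt n$.
\end{lemma}

\begin{proof}
Set $a\coloneqq2-q$ and $M\coloneqq\lceil n^4/m\rceil$, so that $n^4\leq Mm\leq2n^4$. Let $U_1,\ldots,U_M$ be Haar distributed in $\mathrm{U}(n)$, independent of each other and of the variables $\zeta_k$. We test with the random function
\[\psi\coloneqq\sum_{k=1}^M\zeta_k\,u_1\circ U_k,\qquad\text{for which}\qquad S\psi=\sum_{k=1}^M\zeta_k\,u\circ U_k.\]
Since $q\leq2$, we have $\mathbb{E}|\sum b_k\zeta_k|^q\leq\sum|b_k|^q$. Since $|u|\geq e^{\sqrt n}$ on $E_1$, we have $\|u_1\|_q^q\leq Cme^{-a\sqrt n}$. By Jensen's inequality,
\begin{equation}\label{eq:far1}
q\,\mathbb{E}\log\|\psi\|_q\leq\log\left(M\|u_1\|_q^q\right)\leq4\log n-a\sqrt n+C.
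\end{equation}

Next, fix $z$ in $\mathbb{S}_n$. The points $U_kz$ are independent with distribution $\sigma$. Let $Y\coloneqq\sum_k|u(U_kz)|^2$, and let $Y_0$ be the sum of the terms for which $U_kz$ lies in $E_0$. These terms are at most $1$. Thus $Y_0$ has mean $T\coloneqq Mm\mu(E_0)\geq cn^4$ and variance at most $T$, and the event $Y<T/2$ has probability at most $4/T$. On this event we use that $\log Y\geq n\log|(U_1z)_1|^2$. The right-hand side has $L^2$ norm $O(n\log n)$, because the density of $|z_1|^2$ is at most $n$. By the Cauchy--Schwarz inequality,
\[\mathbb{E}\log Y\geq\left(1-\frac4T\right)\log\frac T2-\frac{Cn\log n}{\sqrt T}\geq4\log n-C.\]
We apply \eqref{eq:ullrich} and integrate with respect to $z$ to get $\mathbb{E}\log\|S\psi\|_0\geq2\log n-C$. Comparing this with \eqref{eq:far1}, we find that $a(\sqrt n-2\log n)\leq C$.
\end{proof}

This lemma also proves the last assertion of Theorem~\ref{thm:kahler}. Indeed, the functions considered in it are the sections of the line bundle $\mathcal{O}(n)$ on $\mathbb{CP}^{n-1}$, and $S$ acts on them as the Bergman projection. The Ricci curvature is positive. Taking $q=2\kappa/(\kappa+1)$, we see that the conclusion of Theorem~\ref{thm:kahler} requires that $\kappa+1\geq2\sqrt n/C_0$.

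For $q$ closer to $2$, we need a function that is nearly extremal. We find it by perturbing the constant function.

\begin{lemma}\label{lem:near}
The following holds for all large $n$. Suppose that $1\leq p\leq q<2$ and $2-q\leq C_0/\sqrt n$. If $S$ is a contraction from $L^q$ to $L^p$, then $q-p\geq c\sqrt n\,(2-q)^2$.
\end{lemma}

\begin{proof}
Set $a\coloneqq2-q$, $f\coloneqq1+u$, and $g\coloneqq\eta(u_2-u_1)$ for some $\eta>0$. Then $Sg=0$, so $S(f+g)=f$ and $\langle f,g\rangle=0$. On the support of $g$ we have $e^{\sqrt n}\leq|u|\leq e^{4\sqrt n}$, and in particular $|f|\geq1$. Let $F(w)\coloneqq(|w|^{-a}-1)w$. By concavity of $t\mapsto t^{q/2}$,
\begin{equation}\label{eq:near1}
\frac2q\left(\|f+g\|_q^q-\|f\|_q^q\right)\leq\int|f|^{-a}\left(2\re(f\overline g)+|g|^2\right)d\sigma\leq2\re\langle F(f),g\rangle+\|g\|_2^2.
\end{equation}
For $|w|\geq1$, the differential of $F$ has norm at most $a(1+\log|w|)$. Hence $|F(f)-F(u)|\leq Ca\sqrt n\leq Ca|u|$ on the support of $g$, and so
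\[|\langle F(f)-F(u),g\rangle|\leq Ca\eta m.\]
The quantity $\langle F(u),g\rangle$ is $\eta m$ times the difference between the $\mu$-means of $|u|^{-a}$ over $E_2$ and $E_1$. Thus
\[\langle F(u),g\rangle\leq\eta m\big(e^{-3a\sqrt n}-e^{-2a\sqrt n}\big)\leq-e^{-3C_0}a\sqrt n\,\eta m.\]
Finally, $\|g\|_2^2\leq C\eta^2m$. For large $n$, the right-hand side of \eqref{eq:near1} is therefore at most $(C\eta^2-ca\sqrt n\,\eta)m$. We choose the optimal $\eta$ and use that $\|f\|_q^q\leq\|f\|_2^q\leq2$. Together with the assumed contractivity, this gives
\begin{equation}\label{eq:near2}
\log\|f\|_p\leq\log\|f+g\|_q\leq\log\|f\|_q-ca^2nm.
\end{equation}

On the other hand, let $1\leq s\leq2$ and $G\coloneqq|f|^s$. Since $\int G\,d\sigma\geq|f(0)|^s=1$ and $x\log x\geq x-1$, we have
\[\frac{d}{ds}\log\|f\|_s=\frac{\int G\log G\,d\sigma-\int G\,d\sigma\,\log\int G\,d\sigma}{s^2\int G\,d\sigma}\leq\int(G\log G-G+1)\,d\sigma.\]
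The last integrand is at most $(G-1)^2\leq9|u|^2$ where $|u|\leq1$, and at most $C|u|^2(1+\log|u|)$ elsewhere. By \eqref{eq:logplus}, the integral is at most $C\sqrt n\,m$. Hence
\[\log\|f\|_q-\log\|f\|_p\leq C(q-p)\sqrt n\,m,\]
and the result follows from \eqref{eq:near2}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The case $n=1$ is in \cite{BOSZ}, and the case $q=2$ is contained in Theorem~\ref{thm:inner}. Let $n\geq2$ and $1\leq q<2$, and suppose that $S$ is a contraction from $L^q$ to $L^p$ for some $p\geq0$. Then $p<q$ by Theorem~\ref{thm:inner}. We write $a\coloneqq2-q$ and $b\coloneqq2-p$ and claim that
\begin{equation}\label{eq:claim}
\frac1{p-2}-\frac1{q-2}=\frac1a-\frac1b\geq\frac{c\sqrt n}{2}.
\end{equation}
The left-hand side is at least $1$ if $p>0$, by Theorem~\ref{thm:inner}, and it is at least $1/2$ if $p=0$. We may therefore assume that $n$ is large, and then $a\leq C_0/\sqrt n$ by Lemma~\ref{lem:far}. If $b\geq2a$, the left-hand side is at least $1/(2a)\geq\sqrt n/(2C_0)$. If $b<2a$, then $p\geq1$, and Lemma~\ref{lem:near} gives $b-a\geq c\sqrt n\,a^2\geq c\sqrt n\,ab/2$. This proves \eqref{eq:claim}.

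Set $\kappa\coloneqq c\sqrt n$. Since $b\leq2$, it follows from \eqref{eq:claim} that $q\geq2\kappa/(\kappa+1)$, and then from \eqref{eq:kappa} that $p\leq\mathfrak{a}_\kappa(q)$. This settles the case $q<2$. If $q>2$ and $S$ is a contraction from $L^q$ to $L^p$ for some $p>2$, then it is a contraction from $L^{p^\ast}$ to $L^{q^\ast}$. The left-hand side of \eqref{eq:claim} is the same for the two pairs, so again $p\leq\mathfrak{a}_\kappa(q)$.
\end{proof}

The proofs leave the constants in Theorem~\ref{thm:main} far apart, and they do not give the exact value of $\mathfrak{s}_n(\infty)$ for any $n\geq2$. We end with the two problems that seem most natural.

\begin{question}
Does $\sqrt n\,(\mathfrak{s}_n(\infty)-2)$ converge as $n\to\infty$? Is Theorem~\ref{thm:inner} sharp for $n=2$ and $q\geq4/3$, so that the ball in $\mathbb{C}^2$ and the bidisc have the same critical exponents?
\end{question}

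\end{document}
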